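\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\dcpo}{\mathbf{dcpo}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Recovering geometric morphisms from the lower power locale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Townsend's theorem that geometric morphisms between
elementary toposes correspond to order-enriched adjunctions between categories
of locales that commute with the power locale monads. The proof shows that it
is enough for the right adjoint to commute with the lower power locale functor;
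no compatibility with a unit, multiplication, strength or distribution is
needed to recover the geometric morphism.
\end{abstract}

\maketitle

\section{Introduction}

Locales can be pulled back along any geometric morphism $f:\F\to\E$ between
elementary toposes. The pullback functor $R_f:\Loc_\E\to\Loc_\F$ has a left
adjoint $L_f$, which takes direct images of frames. Townsend \cite{T08}
characterized the adjunctions that arise in this way by their interaction with
the double power locale monad $\PP$, and also by their interaction with the
lower and upper power locale monads $P_L$ and $P_U$. The aim of this paper is to
give a simpler proof of his theorem.

The proof in \cite{T08} lifts the adjunction to Kleisli categories and uses the
strength of $\PP$ to construct a direct image functor. Most of its effort then
goes into showing that the strength is automatically preserved, by means of weak
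triquotient assignments and a slice stability theorem. None of this is needed
here. If $A$ is discrete then a locale map $W\to P_LA$ is just a function
$A\to\Omega W$. So an adjunction $L\dashv R$ with $RP_L\cong P_LR$ gives
\[
\E(A,\Omega LW)\cong\F(RA,\Omega W).
\]
This formula already defines the direct image on power objects, and that is
enough to make it exist everywhere.

The plan of restricting $R$ to discrete locales, and reaching the direct image
through equalizers, is Townsend's (\cite{T10}, \cite{T08}). The saving comes
from arguing by representability, so that the bijection above never has to be
proved natural in dcpo homomorphisms. That naturality is what required the
strength in \cite{T08}.

\section{The main theorem and summary proof}

We assume familiarity with locales and toposes, \cite{J02}. The terms used in
the theorem are defined in the next section.

\begin{theorem}\label{main}
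Let $\E$ and $\F$ be elementary toposes. The assignment
$f\mapsto(L_f\dashv R_f)$ is an equivalence from
\begin{enumerate}
\item[(i)] the category of geometric morphisms $\F\to\E$ and natural
isomorphisms
\end{enumerate}
to each of four categories. Their objects are the order-enriched adjunctions
$L\dashv R$, with $R:\Loc_\E\to\Loc_\F$, such that respectively
\begin{enumerate}
\item[(ii)] $R$ preserves finite coproducts and there is a monad isomorphism
$R\PP\cong\PP R$ that preserves the strength;
\item[(iii)] $R$ preserves finite coproducts and there is a monad isomorphism
$R\PP\cong\PP R$;
\item[(iv)] there are monad isomorphisms $RP_L\cong P_LR$ and
$RP_U\cong P_UR$ that preserve the distribution $P_LP_U\cong P_UP_L$;
\item[(v)] there is an isomorphism of functors $RP_L\cong P_LR$.
\end{enumerate}
Their morphisms are all the natural transformations between right adjoints.
\end{theorem}

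The equivalence of (i)--(iv) is Theorem 2.1 of \cite{T08}, and (v) is added
here. The morphisms of (i) are left unspecified in \cite{T08}. They have to be
the invertible ones, since we shall see that (ii)--(v) are groupoids. Townsend
later pointed out the need for this restriction in a related representation
theorem, \cite{T17}. Non-invertible transformations are accounted for in the
final section.

The proof has four steps. Each $L_f\dashv R_f$ satisfies (ii), by Proposition
\ref{forward}. Each of (ii), (iii) and (iv) implies the next condition; this is
trivial except for (iii) implies (iv), which is Proposition \ref{restrict}. Every
adjunction satisfying (v) is isomorphic to some $L_f\dashv R_f$, by Proposition
\ref{represent}. Finally $f\mapsto(L_f\dashv R_f)$ is a full and faithful
functor, by Proposition \ref{full}. Together these prove the theorem.

\section{Locales and power locales}

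In this section we fix notation and state the standard results, (A)--(E), that
the proof uses. They hold in any topos.

We write $\Omega X$ for the internal frame of a locale $X$, $\Si$ for the
Sierpi\'nski locale and $\Op(X)=\Loc(X,\Si)$ for the lattice of global elements
of $\Omega X$. Locale maps are ordered by the pointwise order on their frame
homomorphisms. An adjunction is \emph{order-enriched} if both functors are
monotone on homsets; equivalently, if adjoint transposition is an order
isomorphism. Objects $A$ of a topos are identified with discrete locales, so
$\Omega A$ is the power object of $A$ and $\Omega1$ is the subobject classifier.

\medskip\noindent
\textbf{(A) Suplattices}, \cite{JT84}. The free suplattice on $A$ is $\Omega A$.
Finite coproducts of suplattices are biproducts. We have
$\Omega(W\times X)=\Omega W\otimes\Omega X$. Global elements $c$ of a tensor
product $M\otimes N$ are in bijection with suplattice homomorphisms
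$\hat c:N\to M^{op}$, where
\[
b\le\hat c(a)\iff b\otimes a\le c .
\]

\medskip\noindent
\textbf{(B) Discrete locales}, \cite{JT84}. The embedding $\E\to\Loc_\E$ is full
and faithful and preserves finite limits, and
$\Op(W\times A)\cong\E(A,\Omega W)$ as posets, naturally in $W$ and $A$. A locale
$X$ is discrete if and only if $\Omega!_X:\Omega1\to\Omega X$ has a left adjoint
and the diagonal of $X$ is an open inclusion, that is, a pullback of the open
point $\top:1\to\Si$.

\medskip\noindent
\textbf{(C) Change of base}, \cite{JT84}; see also \cite{T04}. The direct image
of a geometric morphism $f:\F\to\E$ gives a functor $f_*:\Sup_\F\to\Sup_\E$,
which has a left adjoint $f^\#$. This adjunction restricts, with the same unit,
to frames and frame homomorphisms. The restriction is the pullback adjunction:
$\Omega L_fW=f_*\Omega W$ and $\Omega R_fX=f^\#\Omega X$.

\medskip\noindent
\textbf{(D) Power locales}, \cite{JV91}. Maps from $W$ to $P_LX$, $P_UX$ and
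$\PP X$ correspond to suplattice, preframe and dcpo homomorphisms
$q:\Omega X\to\Omega W$ respectively. The correspondences are order
isomorphisms, natural in $W$ and $X$, where $h:X\to Y$ acts by
$q\mapsto q\circ\Omega h$. Kleisli composition is composition of homomorphisms.
The suplattice (preframe) homomorphisms are the dcpo homomorphisms that preserve
finite joins (meets), so there are monic monad morphisms $i_L:P_L\to\PP$ and
$i_U:P_U\to\PP$. For $a,b\in\{L,U\}$ put
\[
m_{ab}=\mu\circ\PP i_b\circ i_aP_b:P_aP_b\to\PP ,
\]
where $\mu$ is the multiplication of $\PP$. The maps $m_{LU}$ and $m_{UL}$, which
correspond to $\Diamond\Box$ and $\Box\Diamond$, are isomorphisms. The
\emph{distribution} is $\psi=m_{UL}^{-1}m_{LU}$.

\medskip\noindent
\textbf{(E) Double exponentiation}, \cite{VT04}. Regard locales as representable
presheaves on $\Loc$, working in a universe in which $\Loc$ is small. The
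exponential $\Si^X$ is the presheaf of lattices $\Op(-\times X)$. Morphisms
$\Si^X\to\Si^Y$ correspond to dcpo homomorphisms $\Omega X\to\Omega Y$, with
$\Si^h$ corresponding to $\Omega h$. A morphism preserves finite joins (meets) if
and only if its dcpo homomorphism does. In particular
\begin{equation}\label{lattice}
\text{each lattice homomorphism $\Si^X\to\Si^Y$ is $\Si^h$ for a unique
$h:Y\to X$.}
\end{equation}
Moreover $\PP$ is the double exponential monad $X\mapsto\Si^{\Si^X}$. Its action
on maps, unit, multiplication and \emph{strength}
$t:\PP X\times Y\to\PP(X\times Y)$ are
\begin{equation}\label{terms}
\begin{aligned}
\PP h(\Phi)&=\lambda U.\,\Phi(\lambda x.\,U(hx)), &
\eta(x)&=\lambda U.\,U(x),\\
\mu(\Xi)&=\lambda U.\,\Xi(\lambda\Phi.\,\Phi(U)), &
t(\Phi,y)&=\lambda U.\,\Phi(\lambda x.\,U(x,y)).
\end{aligned}
\end{equation}

\medskip
We omit from the notation the topos on which a monad lives. For $T$ one of the
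three monads, a \emph{monad isomorphism} is a natural isomorphism
$\phi:RT\to TR$ with $\phi\circ R\eta=\eta R$ and
$\phi\circ R\mu=\mu R\circ T\phi\circ\phi T$. When $T=\PP$ it \emph{preserves the
strength} if $\phi_{X\times Y}\circ Rt=t\circ(\phi_X\times\Id_{RY})$, where we
identify $R(X\times Y)$ with $RX\times RY$. Given $\phi_L:RP_L\to P_LR$ and
$\phi_U:RP_U\to P_UR$, put
\[
\phi_{ab}=P_a\phi_b\circ\phi_aP_b:RP_aP_b\to P_aP_bR .
\]
The pair \emph{preserves the distribution} if
$\phi_{UL}\circ R\psi=\psi R\circ\phi_{LU}$.

\section{Preserving the strength}

In this section we show that pullback adjunctions satisfy (ii). It was known
before \cite{T08} that pullback commutes with $\PP$ (\cite{V04}, \cite{T04}), but
one argument deals with the monad and its strength together, so we prove both.

Fix $f:\F\to\E$ and write $L\dashv R$ for $L_f\dashv R_f$, with counit
$\epsilon$. By (C), for every suplattice $M$ in $\F$ there is a bijection
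\begin{equation}\label{base}
\Sup_\F(\Omega RX,M)\to\Sup_\E(\Omega X,f_*M),\qquad
q\mapsto f_*(q)\circ\Omega\epsilon_X .
\end{equation}
Since $f_*$ preserves global elements we identify $\Op(LW)$ with $\Op(W)$.

\begin{lemma}\label{easy}
The adjunction $L\dashv R$ is order-enriched and $R$ preserves finite
coproducts.
\end{lemma}

\begin{proof}
The bijection \eqref{base} preserves pointwise binary joins, so it is an order
isomorphism. So is its restriction to frame homomorphisms, which is adjoint
transposition. The left adjoint $f^\#$ preserves finite coproducts of
suplattices. These are biproducts, so $f^\#$ preserves finite products of frames.
\end{proof}

The next lemma is the part of Frobenius reciprocity that we need. Full
reciprocity is obtained in \cite{T10} from the pullback stability of
hyperconnected geometric morphisms; here suplattice duality is enough.

\begin{lemma}\label{frob}
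Inverse image along
$k=(L\pi_1,\epsilon_X\circ L\pi_2):L(W\times RX)\to LW\times X$ is a bijection
$\Op(LW\times X)\to\Op(W\times RX)$.
\end{lemma}

\begin{proof}
The frame homomorphism
$\Omega k:f_*\Omega W\otimes\Omega X\to f_*(\Omega W\otimes\Omega RX)$ sends
$b\otimes a$ to $f_*(\otimes)(b,\Omega\epsilon_X(a))$. Let $k_*$ be its right
adjoint, and let $c\in\Op(W\times RX)$. For generalized elements $b$ of
$f_*\Omega W$ and $a$ of $\Omega X$,
\[
b\otimes a\le k_*c
\iff f_*(\otimes)(b,\Omega\epsilon_X(a))\le c
\iff b\le f_*(\hat c)(\Omega\epsilon_X(a)).
\]
The second step is the defining property of $\hat c$ in (A), transported by the
finite limit preserving functor $f_*$. Thus
$\widehat{k_*c}=f_*(\hat c)\circ\Omega\epsilon_X$. By (A), and \eqref{base} with
$M=(\Omega W)^{op}$, the map $c\mapsto k_*c$ is a bijection on global elements.
Its left adjoint is therefore its inverse.
\end{proof}

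We now use the familiar link between Frobenius reciprocity and preservation of
exponentials (\cite[A1.5.8]{J02}), at the level of presheaves. Precomposition
with adjoint functors is also used to study double exponentials in \cite{T15}.

\begin{proposition}\label{forward}
For every geometric morphism $f$, the adjunction $L_f\dashv R_f$ satisfies
\textup{(ii)}.
\end{proposition}

\begin{proof}
By Lemma \ref{easy} it remains to find the monad isomorphism. For a presheaf $Q$
on $\Loc_\E$ let $KQ=Q\circ L$, a presheaf on $\Loc_\F$. The functor $K$
preserves limits and colimits, since these are computed pointwise. We have
$KX\cong RX$ for locales $X$ by adjointness, and $K\Si\cong\Si$ because
$\Op(LW)=\Op(W)$. Let
\[
\kappa_Q:K(\Si^Q)\to\Si^{KQ}
\]
be the transpose of $K(\ev):K(\Si^Q)\times KQ\to K\Si\cong\Si$.

Suppose first that $Q$ is a locale $X$. At stage $W$, the map $\kappa_X$ sends
$U:LW\times X\to\Si$ to the operation that takes $w:V\to W$ and $x:LV\to X$ to
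$U\circ(Lw,x)$. The universal such pair is given by the projections from
$V=W\times RX$, and there the value is $U\circ k$. So $\kappa_X$ is invertible by
Lemma \ref{frob}. Every presheaf is a colimit of representables, and both
$K(\Si^Q)$ and $\Si^{KQ}$ turn colimits in $Q$ into limits. Hence every
$\kappa_Q$ is invertible.

Use $\kappa$ as an identification. Then $K$ preserves finite products, the object
$\Si$, the exponentials $\Si^Q$ and their evaluation maps. It therefore also
preserves the transposition of maps $Z\times Q\to\Si$. In particular we obtain
\[
\phi_X:R\PP X\cong K(\Si^{\Si^X})\cong\Si^{K(\Si^X)}\cong\Si^{\Si^{RX}}=\PP RX .
\]
The four maps in \eqref{terms} are built using only these operations, so $K$
carries them to $\PP Rh$, $\eta$, $\mu$ and $t$ over $\F$. These four statements
are the naturality of $\phi$, the two equations for a monad isomorphism, and
preservation of the strength.
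\end{proof}

\section{Representing an adjunction using the lower power locale}

In this section we construct a geometric morphism from an adjunction satisfying
(v). Throughout, $L\dashv R$ is order-enriched and a natural isomorphism
$RP_L\cong P_LR$ is given.

Call $e:1\to Y$ a \emph{top point} if $y\le e\circ{!_W}$ for every $y:W\to Y$, or
equivalently if $\Id_Y\le e\circ{!_Y}$. A locale has at most one top point. The
second description shows that $R$ preserves top points, since it preserves the
order and the terminal object. The following criterion is due to Vickers,
\cite{V95}.

\begin{lemma}\label{top}
The map $\Omega!_X$ has a left adjoint if and only if $P_LX$ has a top point.
\end{lemma}

\begin{proof}
By (D), a top point of $P_LX$ is a suplattice homomorphism
$e:\Omega X\to\Omega1$ such that $q\le\Omega!_W\circ e$ for every suplattice
homomorphism $q:\Omega X\to\Omega W$. Note that $\Omega!_W$ is the greatest
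suplattice homomorphism $\Omega1\to\Omega W$, as $\Omega1$ is free on one
generator. If $e$ is a top point then $\Id\le\Omega!_X\circ e$, and
$e\circ\Omega!_X\le\Id$ by the note; so $e\dashv\Omega!_X$. Conversely if
$e\dashv\Omega!_X$ then $e$ preserves joins, and
$q\le q\circ\Omega!_X\circ e\le\Omega!_W\circ e$ for every $q$.
\end{proof}

\begin{lemma}\label{discrete}
The functor $R$ restricts to a finite limit preserving functor $f^*:\E\to\F$
between discrete locales.
\end{lemma}

\begin{proof}
Both $P_L1$ and $\Si$ represent $\Op(-)$, so
$R\Si\cong RP_L1\cong P_LR1\cong\Si$. Since $\top$ is the top point of $\Si$,
this isomorphism carries $R\top$ to $\top$. As $R$ preserves pullbacks, it
preserves open inclusions.

Now let $A$ be discrete. The diagonal of $RA$ is the image under $R$ of the
diagonal of $A$, so it is open. By Lemma \ref{top}, $P_LA$ has a top point, and
therefore so does $P_LRA\cong RP_LA$. Hence $RA$ is discrete, by Lemma \ref{top}
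and (B). Finite limits are preserved because $R$ is a right adjoint.
\end{proof}

\begin{lemma}\label{theta}
There is an order isomorphism $\E(A,\Omega LW)\cong\F(f^*A,\Omega W)$, natural in
objects $A$ of $\E$ and locales $W$ of $\F$.
\end{lemma}

\begin{proof}
By (A) and (D) there are order isomorphisms, natural in $W$,
\begin{align*}
\E(A,\Omega LW)&\cong\Loc_\E(LW,P_LA)\cong\Loc_\F(W,RP_LA)\\
&\cong\Loc_\F(W,P_Lf^*A)\cong\F(f^*A,\Omega W).
\end{align*}
Call the composite $\theta_A$. For $h:A\to A'$, composition with $P_Lh$
corresponds to the map $h_!:\E(A,\Omega LW)\to\E(A',\Omega LW)$ given by
\[
(h_!v)(a')=\bigvee\{v(a)\mid h(a)=a'\},
\]
and similarly in $\F$. So naturality of $RP_L\cong P_LR$ gives
$\theta_{A'}\circ h_!=(f^*h)_!\circ\theta_A$. But $h_!$ is left adjoint to
precomposition with $h$, and $(f^*h)_!$ is left adjoint to precomposition with
$f^*h$. Order isomorphisms that commute with two left adjoints also commute with
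their right adjoints. So $\theta$ is natural in $A$.
\end{proof}

\begin{proposition}\label{represent}
The functor $f^*$ is the inverse image of a geometric morphism $f:\F\to\E$, and
$L\dashv R$ is isomorphic to $L_f\dashv R_f$.
\end{proposition}

\begin{proof}
Let $B$ be an object of $\F$. The singleton map $B\to\Omega B$ is monic, so it is
the equalizer of two maps $\Omega B\rightrightarrows\Omega1$, namely its
characteristic map and the constant map at true. Hence the presheaf
$\F(f^*-,B)$ on $\E$ is an equalizer of two maps
\[
\F(f^*-,\Omega B)\rightrightarrows\F(f^*-,\Omega1).
\]
Both of these presheaves are representable, by Lemma \ref{theta}. Since $\E$ has
equalizers, $\F(f^*-,B)$ is representable. So $f^*$ has a right adjoint $f_*$,
and by Lemma \ref{discrete} we have a geometric morphism.

Now there are order isomorphisms
\[
\E(A,\Omega LW)\cong\F(f^*A,\Omega W)\cong\E(A,f_*\Omega W),
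\]
natural in $A$ and $W$. By the Yoneda lemma $\Omega LW\cong f_*\Omega W$ as
internal posets, hence as frames, naturally in $W$. Thus $L\cong L_f$, and so
$R\cong R_f$.
\end{proof}

\section{Restricting to the lower and upper power locale monads}

In this section we show that (iii) implies (iv). As in \cite{T08}, the reason is
that finite joins and meets are adjoint to diagonals. We begin by using this to
describe their preservation in terms of order and locale maps alone.

For $n\ge0$ let $nX$ be the coproduct of $n$ copies of $X$, with injections
$\iota_j$ and codiagonal $\nabla:nX\to X$. Thus $\Omega(nX)=(\Omega X)^n$, the
$\Omega\iota_j$ are the projections, and $\Omega\nabla$ is the diagonal. The
poset $\dcpo(\Omega(nX),\Omega W)$ has finite joins and meets, computed
pointwise.

\begin{lemma}\label{joins}
A dcpo homomorphism $q:\Omega X\to\Omega W$ preserves $n$-ary joins if and only
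if every dcpo homomorphism $r:\Omega(nX)\to\Omega W$ satisfies
\[
r\circ\Omega\nabla\le q\quad\Longrightarrow\quad
r\le\bigvee_{j=1}^n q\circ\Omega\iota_j .
\]
The order dual statement holds for $n$-ary meets.
\end{lemma}

\begin{proof}
The join map $\vee:(\Omega X)^n\to\Omega X$ is a dcpo homomorphism left adjoint
to $\Omega\nabla$. So $q\circ\vee$ is the greatest $r$ with
$r\circ\Omega\nabla\le q$, and the condition says that
$q\circ\vee\le\bigvee_jq\circ\Omega\iota_j$. The reverse inequality always holds.
For meets, use the dcpo homomorphism $\wedge$, which is right adjoint to
$\Omega\nabla$.
\end{proof}

\begin{proposition}\label{restrict}
An order-enriched adjunction that satisfies \textup{(iii)} also satisfies
\textup{(iv)}.
\end{proposition}

\begin{proof}
Let $\phi:R\PP\to\PP R$ be the monad isomorphism. Adjoint transposition followed
by $\phi_X$ gives order isomorphisms
\[
\dcpo_\E(\Omega X,\Omega LW)\cong\dcpo_\F(\Omega RX,\Omega W),
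\]
natural in locale maps. Since $R$ preserves $nX$, $\nabla$ and the $\iota_j$,
Lemma \ref{joins} shows that a homomorphism on the left preserves finite joins
(meets) if and only if the corresponding one on the right does. In other words,
for $a\in\{L,U\}$, a map $w:W\to R\PP X$ factors through the monomorphism $Ri_a$
if and only if $\phi_X\circ w$ factors through $i_aR$. So $\phi$ restricts to
natural isomorphisms $\phi_a:RP_a\to P_aR$ with
\begin{equation}\label{res}
i_aR\circ\phi_a=\phi\circ Ri_a .
\end{equation}
Using \eqref{res} twice, together with the naturality of $i_a$ and $\phi$, we get
\begin{equation}\label{mab}
\begin{aligned}
m_{ab}R\circ\phi_{ab}
&=\mu R\circ\PP\phi\circ\phi\PP\circ R(\PP i_b\circ i_aP_b)\\
&=\phi\circ R\mu\circ R(\PP i_b\circ i_aP_b)=\phi\circ Rm_{ab}.
\end{aligned}
\end{equation}

Write $\eta_a$ and $\mu_a$ for the unit and multiplication of $P_a$, so that
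$i_a\eta_a=\eta$ and $i_a\mu_a=m_{aa}$. Then \eqref{res} and \eqref{mab} give
\begin{gather*}
i_aR\circ\phi_a\circ R\eta_a=\phi\circ R\eta=i_aR\circ\eta_aR,\\
i_aR\circ\phi_a\circ R\mu_a=\phi\circ Rm_{aa}=i_aR\circ\mu_aR\circ\phi_{aa}.
\end{gather*}
Cancelling $i_aR$ shows that $\phi_a$ is a monad isomorphism. Since
$m_{UL}\psi=m_{LU}$, equation \eqref{mab} also gives
\[
m_{UL}R\circ\phi_{UL}\circ R\psi=\phi\circ Rm_{LU}
=m_{UL}R\circ\psi R\circ\phi_{LU}.
\]
Cancelling $m_{UL}R$ shows that the distribution is preserved.
\end{proof}

\section{Natural transformations between pullback functors}

It remains to treat morphisms. Let $f,g:\F\to\E$ be geometric morphisms.

\begin{lemma}\label{invertible}
Every natural transformation $\alpha:R_f\to R_g$ is invertible.
\end{lemma}

\begin{proof}
Let $\beta:L_g\to L_f$ be the mate of $\alpha$, and let $K_f$ and $K_g$ be the
functors from the proof of Proposition \ref{forward}. Putting $\gamma_Q=Q\beta$
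defines a natural transformation $\gamma:K_f\to K_g$, which is $\alpha$ on
representables. At stage $W$ the map $\gamma_{\Si^X}$ is inverse image along
$\beta_W\times\Id_X$, so it is a lattice homomorphism. Under the lattice
isomorphisms $\kappa_X$ it becomes a lattice homomorphism
$\Si^{R_fX}\to\Si^{R_gX}$. By \eqref{lattice} this is $\Si^{\tau_X}$ for a unique
$\tau_X:R_gX\to R_fX$, and $\tau$ is natural by uniqueness. Likewise
$\gamma_\Si$ becomes a lattice endomorphism of $\Si=\Si^1$, which by
\eqref{lattice} is the identity.

Naturality of $\gamma$ at $\ev:\Si^X\times X\to\Si$ now says that
\[
U(x)=(\Si^{\tau_X}U)(\alpha_Xx)=U(\tau_X\alpha_Xx)
\]
for all generalized elements $U$ of $\Si^{R_fX}$ and $x$ of $R_fX$. Hence
$\tau\alpha=\Id$, again by \eqref{lattice}. The same argument applied to $\tau$
shows that $\tau$ has a left inverse too. So $\tau$ is invertible and
$\alpha=\tau^{-1}$.
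\end{proof}

\begin{proposition}\label{full}
Natural transformations $R_f\to R_g$ are in bijection with natural isomorphisms
$f^*\to g^*$, compatibly with identities and composition.
\end{proposition}

\begin{proof}
By Lemma \ref{invertible} and taking mates, a natural transformation
$\alpha:R_f\to R_g$ amounts to a family of order isomorphisms
$f_*\Omega W\to g_*\Omega W$ natural in $W$. By the Yoneda lemma this amounts to
a family of order isomorphisms
\[
\F(f^*A,\Omega W)\to\F(g^*A,\Omega W)
\]
natural in $A$ and $W$. By (B) it is thus a family of lattice isomorphisms
$\Si^{f^*A}\to\Si^{g^*A}$ natural in $A$. By \eqref{lattice} such a family is
$\Si^{\sigma_A}$ for a unique natural isomorphism $\sigma:g^*\to f^*$. Each step
is a bijection, and $\alpha\mapsto\sigma^{-1}$ preserves identities and
composition.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Final comments}

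Lemma \ref{invertible} shows that the choice of morphisms in (i) is forced. There
is a non-invertible transformation between the two points
$\mathbf{Set}\to Sh(\Si)$, so the category of geometric morphisms with all their
transformations need not be a groupoid, whereas (ii)--(v) always are.

To represent that larger category, keep the objects of any of (ii)--(v), and take
as morphisms the natural transformations between the restrictions of the right
adjoints to discrete locales. By Proposition \ref{represent}, restriction is then
a full and faithful functor to the category of geometric morphisms and all their
transformations. It is essentially surjective: $R_g$ restricts to some $f^*$ with
$R_f\cong R_g$, and then $f\cong g$ by Proposition \ref{full}.

Finally, the construction of $\phi_L$ in Proposition \ref{restrict} used only the
naturality of $\phi$. So the monad isomorphism in (iii) can be weakened to an
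isomorphism of functors $R\PP\cong\PP R$ without affecting the theorem.

\end{document}
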